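# Bounce, Genesis and Inflation on One Stable Solution of Non-minimal Effective Scalar–Tensor Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounce, genesis and inflation have been proposed in non-minimal effective scalar–tensor gravity on the basis of Taylor expansions near the bounce. We prove that the full field equations have an open family of spatially flat solutions which pass through a bounce, a quasi-static genesis stage, slow-roll inflation and an exit from inflation, with no ghost or gradient instability. They exist for either sign of the derivative coupling $\beta$ once the curvature coupling $\alpha$ is large. The number of e-folds grows as $\alpha^{1/6}$, and we find the coefficient. The field must be moving at the bounce: after the bounce at rest considered earlier, with $\beta\le0$, the scale factor cannot even triple. We also show that genesis from Minkowski space in the infinite past exists if and only if $\alpha<-1/10$.

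## 1 Introduction

General Relativity (GR) with ordinary matter does not allow the Hubble parameter of a flat Universe to grow. Bouncing cosmologies and genesis [1] are therefore usually studied in scalar–tensor extensions of GR, most often in Horndeski gravity [2, 3]. Flat non-singular Horndeski solutions are generically unstable at some moment of their history [4, 5]. This can be avoided with specially designed Lagrangians in which the effective Planck mass vanishes in the past [6] (see, however, [7]), or with positive spatial curvature [8]. For a canonical field with a polynomial potential, flat bounces have been studied mainly with a negative coupling to curvature and a cosmological constant [9, 10].

We consider the one-loop effective model of Latosh [11], which has no cosmological constant and no free functions. In the signature $(-+++)$ its action is

$$
S=\int\sqrt{-g}\left[FR+\kappa^2\beta\,G^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-\tfrac12(\partial\phi)^2-V\right]d^4x, \tag{1}
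$$

$$
F=\frac{2}{\kappa^2}+\alpha\phi^2,\qquad V=-\frac{\lambda}{3!}\phi^3-\frac{\tilde g}{4!}\phi^4,\qquad \kappa^2=32\pi G .
$$

The bounce in this model was studied in [12, 13], and the signs of $\lambda$ and $\tilde g$ are chosen to reproduce the Friedmann equations of [13]. Throughout, $\lambda\ne0$ and $\tilde g<0$, so that $V$ is bounded from below.

The closest work is that of Zenin, Stamov, Kuzmin and Alexeyev [13]. They argued that a bounce with $\dot\phi=0$ can be followed by inflation and by genesis, understood as a nearly static stage of growing $H$. Their argument uses a truncated series for $H(t)$, and their stability test covers homogeneous perturbations near the bounce. It does not establish that one solution contains all the stages, how long inflation lasts, or whether inhomogeneous perturbations are stable.

We settle these questions for the untruncated equations. The bounce with $\dot\phi=0$ turns out not to lead to a long expansion. The full sequence is realized instead when the field passes the bounce moving towards larger $|\phi|$, at $\phi=-4\theta\lambda/\tilde g$ with any $\theta\in(5/6,1)$. For every $\beta$ and all sufficiently large $\alpha$, this solution is stable from before the bounce until after the end of inflation, and its number of e-folds is

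$$
N=6\left[48\,\alpha\,\theta^5(1-\theta)\right]^{1/6}\,(1+o(1)),\qquad\alpha\to\infty. \tag{2}
$$

Two ingredients of the mechanism are known from other settings: the inflationary plateau produced by a large non-minimal coupling [14], and a scalar which climbs its potential before inflation [15].

Section 2 gives the field equations and Section 3 classifies the bounces. Sections 4 and 5 follow the solution through genesis and inflation. Section 6 deals with infinite time intervals and Section 7 with perturbations. Section 8 assembles the main result, and Section 9 discusses it.

## 2 Einstein and Klein–Gordon Equations

We take $ds^2=-dt^2+a^2(t)\,d\mathbf x^2$, $H=\dot a/a$, and introduce

$$
\eta=\kappa^2\beta,\quad f=2F,\quad X=\tfrac12\dot\phi^2,\quad w=\eta\dot\phi^2,\quad x=w/f,
$$

$$
\mathcal G=f-w,\quad \mathcal F=f+w,\quad s=1+6\eta H^2,\quad B=F'-2\eta H\dot\phi .
$$

The action (1) is the Horndeski action with $G_2=X-V$, $G_3=0$, $G_4=F$, $G_5=-\eta\phi$. The general background equations [3, 16] reduce to

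$$
3H^2(f-3w)+6H\dot F=X+V, \tag{3}
$$

$$
\mathcal G\dot H+B\ddot\phi=H\dot F-(s+2F'')X\equiv I, \tag{4}
$$

$$
s\ddot\phi-6B\dot H=12F'H^2-3Hs\dot\phi-V'\equiv J. \tag{5}
$$

Equations (3) and (4) are equivalent to Eqs. (9) and (10) of [13]. The $\beta$ term of the Klein–Gordon equation (5) is six times the one printed there. With this factor, the time derivative of (3) is the combination $6H\times(4)-\dot\phi\times(5)$, so the constraint is preserved. Solving for the highest derivatives gives

$$
D\dot H=sI-BJ,\qquad D\ddot\phi=\mathcal GJ+6BI,\qquad D\equiv s\mathcal G+6B^2. \tag{6}
$$

The evolution is thus regular wherever $D\neq0$.

The functions $\mathcal G$ and $\mathcal F$ are the kinetic and gradient coefficients of tensor perturbations [3]. These perturbations are stable when

$$
\mathcal G>0,\quad\mathcal F>0,\qquad\text{that is,}\qquad F>0,\quad |x|<1. \tag{7}
$$

In that case $\mathcal G,\mathcal F<2f$.

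We shall often use the function $P=H\mathcal G+\dot F$. Equation (4) gives $\dot P=3H\dot F-sX$, and therefore

$$
\frac{d}{dt}\frac{P}{a^3}=-\frac{X+3fH^2}{a^3}. \tag{8}
$$

For $\beta=0$, the ratio $P/f^{3/2}$ is proportional to the Einstein-frame Hubble parameter, whose monotonicity was used in [10]. The identity (8) holds for every $\beta$.

Finally, let $\phi_0=-4\lambda/\tilde g$, $z=\phi/\phi_0$ and $v=\tilde g^2/(\lambda^2\kappa^2)$. Then

$$
V=V_0z^3(z-1),\quad V_0=\frac{|\tilde g|\phi_0^4}{24},\qquad F=\alpha\phi_0^2(z^2+d),\quad d=\frac{v}{8\alpha}.
$$

## 3 Bouncing Solutions

In Sections 3–5 we take $\alpha>0$. At $H=0$, Eqs. (3) and (6) become $X=-V$ and

$$
D\dot H=W\equiv(1+4\alpha)V+2\alpha\phi V'=V_0z^3\left[(1+12\alpha)z-(1+10\alpha)\right]. \tag{9}
$$

For $\beta=0$ this relation appears in [10]. Under (7) we have $D=\mathcal G+6F'^2>0$. Hence a bounce ($H=0$, $\dot H>0$) occurs at $z=\theta$ exactly when

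$$
\frac{1+10\alpha}{1+12\alpha}<\theta\le1,\qquad \dot\phi^2=2V_0\theta^3(1-\theta). \tag{10}
$$

In particular $\theta>5/6$. The case treated in [13] is $\theta=1$. We place the bounce at $t=0$ and call it *ascending* if $\dot z(0)>0$.

Consider first a bounce which is not ascending, so that $P(0)\le0$. Follow it for as long as $H>0$ and (7) holds. By (8), $p=-P$ is positive for $t>0$. The definition of $P$ and Eqs. (8) and (3) read

$$
-\dot F=p+H\mathcal G,\qquad \dot p=3Hp+X+3fH^2,\qquad -V=X+6Hp+3H^2\mathcal F. \tag{11}
$$

Thus $0<z<1$ and $z$ decreases. The first relation gives $(1-x)H\le-\dot F/(2F)$.

For $\beta\le0$ we have $\int xH\,dt\le0$. For $\beta>0$ put $\xi=\sqrt\eta\,p/f$. Since $p\le|\dot F|$, we have $\xi^2\le xF'^2/f<2\alpha$. Since $f$ decreases and $0\le x<1$,

$$
\dot\xi\ge3H\xi+\frac{x}{2\sqrt\eta}+3\sqrt\eta H^2\ge H\left(3\xi+\sqrt{6x}\right)\ge xH\left(3\xi+\sqrt6\right).
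$$

This bounds $\int xH\,dt$. In both cases we obtain

$$
\ln\frac{a(t)}{a(0)}\le\frac12\ln\frac{\theta^2+d}{z^2+d}+N_\beta,\qquad
N_\beta=\begin{cases}0,&\beta\le0,\\ \frac13\ln\left(1+\sqrt{3\alpha}\right),&\beta>0.\end{cases} \tag{12}
$$

If $d\ge1/8$, the first term is less than $\ln3$.

If $d<1/8$, the first term is at most $\ln2$ while $z\ge1/2$, and it remains to bound the expansion at $z<1/2$. Put $m^2=2\alpha\phi_0^2V_0$. Then

$$
|V|\,|dF|=m^2z^4(1-z)\,|dz|,\qquad f|V|\le\left(\frac{5^5}{6^6}+\frac18\cdot\frac{27}{256}\right)m^2<0.081\,m^2 .
$$

From (11), $|V|\le2\dot p$ and $fH^2\le\dot p/3$. Hence

$$
|V||\dot F|\le|V|(p+2fH)\le\left(2p+\sqrt{8f|V|/3}\right)\dot p\le(2p+0.47m)\,\dot p .
$$

We integrate this, using $\int_{1/2}^{5/6}z^4(1-z)\,dz>0.0209$. For $z\le1/2$ the result is $p^2+0.47mp>0.0209m^2$, so $p>0.04m$. Equations (11) also give $H\le|V|/(6p)$ and $dt\le|dF|/p$. The remaining number of e-folds is therefore at most

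$$
\frac{1}{6(0.04)^2}\int_0^{1/2}z^4(1-z)\,dz=\frac{7/1920}{0.0096}<0.38<\ln\frac32 .
$$

Thus, for all $\alpha>0$ and all values of the other couplings, the expansion after a non-ascending bounce obeys

$$
\frac{a(t)}{a(0)}<\begin{cases}3,&\beta\le0,\\ 3\left(1+\sqrt{3\alpha}\right)^{1/3},&\beta>0.\end{cases} \tag{13}
$$

By (8), every later bounce is also non-ascending. The three-stage scenario of [13] has $\theta=1$ and $\beta<0$. Its expansion therefore stops, or its tensor sector becomes unstable, within $1.1$ e-folds.

## 4 Solutions with a Genesis Stage

We now take an ascending bounce. The coupling $\beta$ is conveniently measured by

$$
x_b\equiv x(0)=\frac{2\kappa^2\lambda^2\beta}{3|\tilde g|\alpha}\,\frac{\theta^3(1-\theta)}{\theta^2+d}. \tag{14}
$$

Fix $\kappa,\lambda,\tilde g$, a value $\theta\in(5/6,1)$ and a tolerance $\varepsilon\in(0,1/10)$. Let $\alpha\to\infty$ with $x_b$ in a fixed compact set. This covers every fixed $\beta$, and also $\beta\propto\alpha$. All $O$-estimates below are uniform in $t$ and $x_b$, and "small $\ell$" is understood throughout.

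Define

$$
L=\left[48\alpha\theta^5(1-\theta)\right]^{1/6},\qquad \ell=1/L,\qquad u=\ell z,
$$

and measure time in units of $3\sqrt{\alpha|\tilde g|}/(L|\lambda|)$. Up to a constant factor, the action for $u$ has the form (1) with

$$
F=\tfrac12(u^2+\delta),\qquad V=3u^3(u-\ell),
$$

with $\eta$ replaced by a constant $b$, and with the canonical kinetic term multiplied by $\sigma=1/(2\alpha)$. Thus $X\to\sigma X$ in (3), and $s=\sigma+6bH^2$. The constants are

$$
\sigma=24\theta^5(1-\theta)\ell^6,\qquad \delta=d\ell^2=O(\ell^8),\qquad b=4x_b\theta^2(\theta^2+d)\,\ell^4. \tag{15}
$$

Put $S=u^2$, $j=u\dot u$ and $\nu=bHj/S$, so that $B=u(1-2\nu)$ and $\dot S=2j$. Equations (5) and (4) become, without approximation,

$$
(1-2\nu)\dot H=2S-\tfrac32\ell u-2H^2+\frac{s}{6S}\left(\dot j+3Hj-\frac{j^2}{S}\right), \tag{16}
$$

$$
\mathcal G\dot H+(1-2\nu)\dot j=Hj-\left(\frac s2+2\nu\right)\frac{j^2}{S}. \tag{17}
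$$

The initial data (10) are $S=\theta^2\ell^2$, $j=1/2$, $H=0$.

We compare this system with that of pure $R^2$ gravity,

$$
\dot S=2j,\qquad\dot H=2(S-H^2),\qquad\dot j=Hj-2S(S-H^2). \tag{18}
$$

Its solution with the data $S=H=0$, $j=1/2$ is given by

$$
\dot S_0=1-S_0^3,\qquad H_0=S_0^2,\qquad j_0=\tfrac12(1-S_0^3),\qquad a_0\propto(1-S_0^3)^{-1/3}. \tag{19}
$$

Here $S_0$ increases from 0 towards 1. Define $T$ by $S_0(T)^{3/2}=1-\varepsilon/2$, and set $M=4/j_0(T)$.

Consider the exact solution for $t\le T$, for as long as it stays in the region

$$
\ell/2\le u\le2,\qquad |j|\le1,\qquad|H|\le MS. \tag{20}
$$

There (15) gives $s=O(\ell^2S^2)$, $\nu=O(\ell^4)$ and $\mathcal G=S+O(\ell^2)$. As a linear system for $(\dot H,\dot j)$, Eqs. (16) and (17) have bounded coefficients and determinant $1+O(\ell^2)$. Solving them gives (18) up to terms $O(\ell)$. By Gronwall's inequality,

$$
(S,H,j,\dot H)=(S_0,H_0,j_0,\dot H_0)+O(\ell). \tag{21}
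$$

It follows that $j_0(T)/2\le j\le1/2+O(\ell)$. Hence $u$ increases, $\theta\ell\le u<2$ and $S\ge j_0(T)\,t$. Also $|\dot H|\le3$, so $|H|\le3t<MS$. The solution never reaches the boundary of (20). It therefore exists and obeys (21) on the whole of $[0,T]$.

Near the bounce, (21) is too coarse to fix the sign of $\dot H$. We divide (16) by $S$ and use (15), together with $z\ge\theta$ and $2j\le1+O(\ell)$:

$$
(1-2\nu)\frac{\dot H}{S}=2-\frac{3}{2z}-\frac{\theta^5(1-\theta)(2j)^2}{z^6}-\frac{2H^2}{S}+O(\ell^2)
\ge3-\frac{5}{2\theta}-2M^2S-O(\ell). \tag{22}
$$

Because $\theta>5/6$, this is positive when $S$ is below a small fixed number. For larger $S$, positivity follows from (21). Thus $\dot H>0$ on $[0,T]$.

Now define $t_1<T$ by $S_0(t_1)^3=\varepsilon$. The scalar curvature $R=6(\dot H+2H^2)$ is $O(\ell^2)$ at the bounce by (22), and equals $12\varepsilon^{1/3}+O(\ell)$ at $t_1$. The time scale of the field at the bounce is $t_b\equiv(\phi/\dot\phi)(0)=2\theta^2\ell^2$, while $t_1\ge\varepsilon^{1/3}$. Since $\ell^{-2}\propto\alpha^{1/3}$, there is $c>0$ such that

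$$
\frac{a(t_1)}{a(0)}<1+\varepsilon,\qquad\frac{R(t_1)}{R(0)}\ge c\,\alpha^{1/3},\qquad\frac{t_1}{t_b}\ge c\,\alpha^{1/3}. \tag{23}
$$

This is a genesis stage in the sense of [13]. The Universe stays static to any prescribed accuracy for many dynamical times, while $H$ grows and the curvature increases by a large factor.

## 5 Solutions with an Inflation Stage

For $t\ge T$ we use the variables

$$
h=H/u,\qquad q=j/u^3,\qquad y=\ell/u=1/z,\qquad N=\ln\left[a/a(T)\right].
$$

By (21), $h(T)=1-\varepsilon/2+O(\ell)$, and the solution starts in the interior of the region

$$
\frac\ell2\le y\le\frac65,\qquad\frac{2-y}{3}\le h^2\le1,\qquad h>0,\qquad|q|\le2. \tag{24}
$$

There $s$, $\nu$, $x$ and $\delta/u^2$ are all $O(\ell^4)$. Dividing (16) by $u^2$ and (17) by $u^4$ gives a linear system for $\dot H/u^2$ and $\dot j/u^4$ with bounded coefficients and determinant $1+O(\ell^4)$. Both quantities are therefore bounded. Equations (16) and (3) then give

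$$
\frac{\dot H}{H^2}=-2+\frac{4-3y}{2h^2}+O(\ell^4),\qquad h^2+2hq=1-y+O(\ell^4). \tag{25}
$$

Since $d\ln u/dN=q/h$, it follows that

$$
\frac{d\ln u}{dN}=\frac{1-y-h^2}{2h^2}+O(\ell^4),\qquad\frac{dh^2}{dN}=3(1-h^2)-2y+O(\ell^4). \tag{26}
$$

The fast terms cancel in the combination $\Lambda=uh^{-1/3}$, for which $d\ln\Lambda/dN=-y/(6h^2)+O(\ell^4)$. Using $y\ge\ell/2$, (19) and (21), we find

$$
\frac{d\Lambda}{dN}=-\frac{\ell}{6}\,h^{-7/3}\left(1+O(\ell^3)\right),\qquad\Lambda(T)=1+O(\ell). \tag{27}
$$

We now check that the solution can leave (24) only through $y=6/5$.

- Since $u\le\Lambda\le\Lambda(T)<2$, it does not reach $y=\ell/2$.
- The second relation in (25) keeps $|q|<2$.
- At $h=1$ we have $dh^2/dN=-2y+O(\ell^4)<0$.
- At $h^2=(2-y)/3$, Eqs. (26) give
$$
\frac{d}{dN}\left(h^2+\frac y3\right)=\frac{8y^2-19y+12}{6(2-y)}+O(\ell^4)>0,
$$
because the quadratic has negative discriminant.

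The region is compact and the equations are regular in it. As $\Lambda>0$ and $h\le1$, Eq. (27) forces the solution to reach $y=6/5$ at a finite time $t_3$, with

$$
N(t_3)\le6L+O(1). \tag{28}
$$

At that moment $h^2\ge4/15$, so (25) gives $\dot H/H^2\le-5/4+O(\ell^4)$. Hence $\ddot a(t_3)<0$: the accelerated expansion has ended.

Let $t_2$ be the first time after $T$ at which $y=\varepsilon$. On $[T,t_2]$ we have $h>1-\varepsilon$, because at $h=1-\varepsilon$ Eq. (26) would give $dh^2/dN\ge4\varepsilon-3\varepsilon^2-O(\ell^4)>0$. Moreover $\Lambda(t_2)=O(\ell)$. Equations (25) and (27) now yield

$$
|\dot H|\le5\varepsilon H^2\quad\text{on }[T,t_2],\qquad N(t_2)\ge6L(1-3\varepsilon). \tag{29}
$$

The interval $[0,T]$ contributes $O(1)$ e-folds, and $\varepsilon$ is arbitrary. Thus (28) and (29) prove (2). The coefficient of $\alpha^{1/6}$ in (2) approaches $150000^{1/6}\approx7.29$ as $\theta\to5/6$.

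For $\beta=0$ we can also give an explicit sufficient value of $\alpha$. Take

$$
v\le1/6,\qquad0.84\le\theta\le0.9,\qquad\alpha\ge3\times10^7, \tag{30}
$$

so that $d<10^{-9}$. Pass to the Einstein frame, in reduced Planck units and with time rescaled to normalize the potential. The canonical field $\chi$ and its potential obey

$$
\frac{d\chi}{dz}=\frac{\sqrt6\,kz}{z^2+d},\qquad k^2=1+\frac{z^2+d}{12\alpha z^2},\qquad U=\frac{z^3(z-1)}{(z^2+d)^2}.
$$

For $z\ge\theta$ we have $1<k<k_0\equiv1+10^{-8}$ and $-1/5<U<1$. At the bounce this frame is expanding, with energy density $\mathcal E=12\alpha\theta^5(1-\theta)/(\theta^2+d)^3>1.33\alpha$. During the ascent,

$$
\frac{d\mathcal E}{d\chi}=-\sqrt{6\mathcal E(\mathcal E-U)}\ge-\sqrt6\left(\mathcal E+\tfrac1{10}\right),
$$

so $(\mathcal E+\frac1{10})(z^2+d)^{3k_0}$ does not decrease. A turning point requires $\mathcal E=U<1$, and therefore $z>18\theta>15$.

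For $z>1$, in terms of the Einstein-frame e-fold number $n$, the field equation is

$$
\chi_{,nn}=-\left(3-\tfrac12\chi_{,n}^2\right)\left(\chi_{,n}+\frac{U_{,\chi}}{U}\right),\qquad0<\frac{U_{,\chi}}{U}<\mu\equiv\frac{1.01}{\sqrt6\,(z-1)},
$$

with $\chi_{,n}^2<6$. While $\chi_{,n}$ is positive it decays at least exponentially. Hence $\chi$ stays bounded, $U_{,\chi}/U$ stays away from zero, and the field does turn. On the descent $\mu$ increases, so the inequality $|\chi_{,n}|\le\mu$ is preserved.

Between $z=15$ and $z=2$ the slow-roll parameter $\chi_{,n}^2/2$ is therefore below $0.09$, and

$$
\Delta n\ge\int\frac{d\chi}{\mu}>5.9\,(13-\ln7.5)>64 .
$$

The scale factor $a\propto e^n/\sqrt f$ grows by even more, since $f$ decreases. Thus (30) guarantees more than 64 e-folds of inflation.

## 6 Further Analysis of the Einstein Equations

The solutions above occupy a finite time interval. Here we examine infinite intervals, allowing either sign of $\alpha$.

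Assume (7). Wherever $P\ne0$, put $Z=Fa^3/P$ and $\gamma=FH/P$. From $\dot F=P-H\mathcal G$ and (8),

$$
\frac{\dot Z}{a^3}=1-\frac{\mathcal G}{F}\gamma+6\gamma^2+\frac{FX}{P^2}\ge1-\frac{\mathcal G^2}{24F^2}>\frac13 .
$$

If $P(t_0)<0$, then by (8) $Z$ stays negative to the future. If $P(t_0)>0$, it stays positive to the past. In the corresponding direction of time,

$$
\left|\int_{t_0}^ta^3\,dt'\right|<3\,|Z(t_0)|. \tag{31}
$$

If $P\equiv0$, Eq. (8) gives $H=\dot\phi=0$.

Thus Minkowski space is the only flat solution which satisfies (7) and $a\ge\text{const}>0$ for all real $t$. The argument holds for arbitrary $F(\phi)$ and $V(\phi)$. Unlike the general no-go theorem [4, 5], it assumes neither scalar stability nor the divergence of $\int a\mathcal F\,dt$. The escape route of [6] is therefore closed for this class of actions.

Next consider genesis in the strict sense of [1]. By this we mean a solution with $H>0$ at all sufficiently early times, such that

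$$
(a,\phi,\dot\phi,H)\to(a_-,\phi_-,0,0)\quad\text{as }t\to-\infty,\qquad a_->0,\quad F(\phi_-)>0 .
$$

Equations (3) and (6) require $V(\phi_-)=V'(\phi_-)=0$, so $\phi_-=0$. Since $P/a^3\to0$, Eq. (8) gives $P<0$. Then (11) shows that $z>0$ and $\dot\phi\ne0$ at early times. In particular, both $H$ and $|\dot\phi|$ are integrable at $-\infty$. Eliminating $X$ from (6) by means of (3), we obtain

$$
D\dot H=W+O\left(|H\dot\phi|+H^2\right),\qquad D\to4/\kappa^2. \tag{32}
$$

If $\alpha\ge-1/10$, Eq. (9) gives $W<0$ for small $z>0$. Then $\dot H/H$ is bounded above by an integrable function, which contradicts $\ln H\to-\infty$ in the past.

Now let $\alpha<-1/10$. We may take $\lambda>0$, changing the sign of $\phi$ if necessary. Substitute

$$
\phi=\rho^2,\qquad\dot\phi=\rho^3Y,\qquad H=\rho^5Q,\qquad d\tau=\rho\,dt .
$$

Divided by $\rho^6$, the constraint (3) determines a smooth function $Y(\rho,Q)=\sqrt{\lambda/3}+O(\rho^2)$. By (32), the flow on the constraint surface is the smooth planar system

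$$
\frac{d\rho}{d\tau}=\frac12Y\rho,\qquad\frac{dQ}{d\tau}=-\frac{\kappa^2\lambda}{24}(1+10\alpha)-\frac52YQ+O(\rho^2).
$$

It has a hyperbolic saddle at $\rho=0$ with $Q>0$. The branch $\rho>0$ of its unstable manifold is a solution with

$$
\phi\simeq\frac{12}{\lambda t^2},\qquad H\simeq\frac{72\kappa^2\,|1+10\alpha|}{5\lambda^2|t|^5},\qquad t\to-\infty. \tag{33}
$$

Hence strict genesis exists if and only if $\alpha<-1/10$, whatever the value of $\beta$. The motion of the field in (33) is a cubic analogue of conformal rolling [17]. An analogous critical coupling enters the bounce conditions for even monomial potentials in [10].

## 7 Stability Analysis

In the unitary gauge the quadratic action for the curvature perturbation is [3, 16]

$$
S_2=\int dt\,d^3x\,a^3\left[\mathcal G_S\dot\zeta^2-\frac{\mathcal F_S}{a^2}(\nabla\zeta)^2\right],
$$

$$
\mathcal G_S=\frac{\Sigma\mathcal G^2}{\Theta^2}+3\mathcal G,\qquad\mathcal F_S=\frac1a\frac{d}{dt}\frac{a\mathcal G^2}{\Theta}-\mathcal F .
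$$

For the action (1),

$$
\Theta=H\mathcal G+B\dot\phi,\qquad\Sigma=sX-3H^2\mathcal G-6HB\dot\phi .
$$

We have $\dot{\mathcal G}=2\dot\phi(F'-\eta\ddot\phi)$, and Eq. (4) gives $\dot\Theta=2H\dot{\mathcal G}-H\dot F-(s+4\eta\dot H)X$. Substituting these relations and $\dot F=B\dot\phi+2Hw$, we find

$$
\mathcal G_S=\frac{X}{\Theta^2}\,\mathcal GD,\qquad\mathcal F_S=\frac{X}{\Theta^2}\,E, \tag{34}
$$

$$
E=(s+4\eta\dot H)\mathcal G^2+8\mathcal GBC-2\mathcal FB^2,\qquad C=F'-\eta(\ddot\phi+H\dot\phi).
$$

The factor $X$ in (34) reflects the failure of the unitary gauge at $\dot\phi=0$. Near such a point one uses the spatially flat gauge. There the lapse and shift can be eliminated whenever $\Theta\ne0$, leaving an action for $\delta\phi$ with smooth coefficients. Since $\zeta=-H\delta\phi/\dot\phi$, its kinetic and gradient coefficients are $H^2\mathcal GD/(2\Theta^2)$ and $H^2E/(2\Theta^2)$.

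On the solution of Sections 4 and 5, $H$ and $\dot\phi$ never vanish together. To exclude ghost and gradient instabilities it is thus enough to show that $\mathcal G$, $\mathcal F$, $D$, $E$ and $\Theta$ are positive. We return to the rescaled variables.

On $[0,T]$ we have $\Theta=j+Hf-3Hw\ge j-O(\ell^4)>0$. On $[T,t_3]$ we have $\Theta=u^3(h+q+O(\ell^4))$. This is also positive, because (24) and (25) give

$$
2h(h+q)=h^2+1-y+O(\ell^4)\ge\frac1{15}-O(\ell^4).
$$

On both intervals $u\ddot u=\dot j-\dot u^2$ gives

$$
C=u\left[1+\frac wS-\frac{b(\dot j+Hj)}{S}\right]=u\left[1+x+O(\ell^2)\right].
$$

In addition $B=u(1+O(\ell^4))$, $f=S(1+O(\ell^6))$, and both $s$ and $b\dot H$ are $O(\ell^2)$. Therefore

$$
D=6S\left[1+O(\ell^2)\right],\qquad E=2S^2\left[(1+x)(3-4x)+O(\ell^2)\right]. \tag{35}
$$

It remains to follow $x$. On $[T,t_3]$ it is $O(\ell^4)$. On $[0,T]$,

$$
x=x_b\,(2j)^2\,\frac{\theta^2(\theta^2+d)}{z^2(z^2+d)},
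$$

which lies within $O(\ell)$ of the segment joining $0$ and $x_b$. All the required quantities are therefore positive on $[0,t_3]$, provided $x_b$ stays in a compact subset of

$$
-1<x_b<\frac34. \tag{36}
$$

By continuity they remain positive on an interval before the bounce. The propagation speeds are

$$
c_T^2=\frac{1+x}{1-x},\qquad c_S^2=\frac{(1+x)(3-4x)}{3(1-x)}+O(\ell^2),
$$

and both tend to 1 in the inflationary stage as $\alpha\to\infty$.

The endpoints of (36) cannot be improved. For $|x_b|\ge1$, condition (7) fails at the bounce. For $3/4<x_b<1$ and large $\alpha$, Eq. (35) gives a scalar gradient instability there.

For $\beta=0$ one has $\mathcal G=\mathcal F=f$ and $E=fD>0$ exactly, so the example (30) is stable as well. The solution (33) is stable at early times, since $\mathcal G$, $\mathcal F$, $D$ and $E$ tend to positive constants.

## 8 Intersection of the Scenarios

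Sections 4, 5 and 7 together prove the following statement.

*Fix $\kappa$, $\lambda\ne0$, $\tilde g<0$, $\theta\in(5/6,1)$, $\varepsilon\in(0,1/10)$ and a compact set $K\subset(-1,3/4)$. There is $\alpha_0$ such that, for all $\alpha>\alpha_0$ and all $\beta$ with $x_b\in K$, the solution with the ascending data (10) exists on an interval $[t_-,t_3]$, where $t_-<0<t_1<T<t_2<t_3$, and has the following properties.*

1. *Bounce: $H<0$ on $[t_-,0)$ and $H>0$ on $(0,t_3]$.*
2. *Genesis: $\dot H>0$ on $[0,T]$, and the estimates (23) hold.*
3. *Inflation: $|\dot H|\le5\varepsilon H^2$ on $[T,t_2]$. This stage lasts between $6L(1-3\varepsilon)$ and $6L(1+\varepsilon)$ e-folds, where $L=[48\alpha\theta^5(1-\theta)]^{1/6}$.*
4. *Exit: $\ddot a(t_3)<0$.*
5. *Stability: scalar and tensor perturbations have no ghost or gradient instability anywhere on $[t_-,t_3]$.*

The constraint surface (3) is two-dimensional, so its trajectories form a one-parameter family. An interval of values of $\theta$ is therefore an open set of solutions. Every fixed $\beta$ is admitted, since $x_b\to0$ as $\alpha\to\infty$. This includes $\beta>0$, for which inflation was excluded in [13].

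The results for the different scenarios are collected below.

| Scenario | Result |
|---|---|
| Bounce with $\alpha>0$ and stable tensor modes | Exists exactly for the data (10) obeying (7) |
| Expansion after a resting or descending bounce | Limited by (13) |
| Bounce, genesis, inflation and exit | Realized stably at large $\alpha$ in the sharp window (36) |
| Genesis from Minkowski space at $t=-\infty$ | Exists if and only if $\alpha<-1/10$ |
| Stable evolution with $a\ge\text{const}>0$ for all $t$ | Only Minkowski space |

## 9 Discussion and Conclusions

The proposal of [13], that the model (1) can accommodate a bounce, genesis and inflation, holds for solutions of the full equations, but with different initial data. We have also obtained the duration of inflation, the exit from it, and stability against inhomogeneous perturbations through all the stages.

The mechanism is as follows. After an ascending bounce, the effective Planck mass squared grows almost linearly in time while $a$ hardly changes. In the Einstein frame this is a stage dominated by kinetic energy, a correspondence also noted in [7] for a different model. The field climbs to about $L\phi_0$ and then returns at a rate of $\phi_0/6$ per e-fold, which explains (2).

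The result has several limitations. A long inflation is obtained at large $\alpha$, with an explicit threshold only for $\beta=0$, and we have not examined higher-loop corrections in this regime. The contraction is established only on a short interval. By (31), no choice of couplings extends it to a stable flat history with $a$ bounded away from zero at all times, so removing the initial singularity requires an additional ingredient such as spatial curvature. Finally, after inflation the field lies in the region $V<0$. A realistic cosmology will need a description of reheating and of the late-time vacuum.

## References

1. P. Creminelli, A. Nicolis, E. Trincherini, JCAP **11**, 021 (2010).
2. G.W. Horndeski, Int. J. Theor. Phys. **10**, 363 (1974).
3. T. Kobayashi, M. Yamaguchi, J. Yokoyama, Prog. Theor. Phys. **126**, 511 (2011).
4. M. Libanov, S. Mironov, V. Rubakov, JCAP **08**, 037 (2016), arXiv:1605.05992.
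5. T. Kobayashi, Phys. Rev. D **94**, 043511 (2016), arXiv:1606.05831.
6. Y. Ageeva, P. Petrov, V. Rubakov, Phys. Rev. D **104**, 063530 (2021).
7. M.A. Kotenko, S.Yu. Vernov, arXiv:2612.50147.
8. D.A. Easson, arXiv:2604.27103.
9. B. Boisseau, H. Giacomini, D. Polarski, A.A. Starobinsky, JCAP **07**, 002 (2015), arXiv:1504.07927.
10. E.O. Pozdeeva, M.A. Skugoreva, A.V. Toporensky, S.Yu. Vernov, arXiv:1608.08214.
11. B. Latosh, Eur. Phys. J. C **80**, 845 (2020), arXiv:2004.00927.
12. S.O. Alexeyev, A.V. Nemtinova, O.I. Zenin, A.A. Baiderin, J. Exp. Theor. Phys. **140**(1) (2025).
13. O. Zenin, R. Stamov, S. Kuzmin, S. Alexeyev, arXiv:2603.24235.
14. F. Bezrukov, M. Shaposhnikov, Phys. Lett. B **659**, 703 (2008).
15. E. Dudas, N. Kitazawa, A. Sagnotti, Phys. Lett. B **694**, 80 (2010).
16. S. Akama, T. Kobayashi, arXiv:1810.01863.
17. V.A. Rubakov, JCAP **09**, 030 (2009).
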